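\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\NI}{N_{\mathrm{ITT}}}
\newcommand{\TV}{\mathrm{TV}}

\title{When Treatment Uptake Adds Power:\\ A Classification of Experiments with Noncompliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This study determines when data on the treatments that subjects actually take can increase the power of a randomized experiment. Let $N$ be the smallest sample size at which some valid test of no treatment effect, under any design, reaches a target power against a given population. Let $\NI$ be the same quantity for intent-to-treat analyses, which ignore uptake. Every model of noncompliance with finitely many arms and treatments falls into one of three explicit classes. In the first, $\NI=N$ exactly. In the second, $\NI$ is at most of order $N^2$, and this order is attained. In the third, some effects can be detected only with uptake data. The first class contains the standard local average treatment effect (LATE) model, where the inverse-square cost of noncompliance is therefore a worst-case limit on all valid tests. Among models that allow subjects who always take any given treatment, the first class consists of the monotonicity models when the treatment is binary, and only of unrestricted models otherwise. Monotone treatments with two, three, and four or more doses fall into the first, second, and third classes, respectively. The study also derives a sample size formula with the sharp constant for every model.
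\end{abstract}

\section{Introduction}

Researchers who plan an experiment with noncompliance face a discouraging rule. If only a share $\pi$ of subjects respond to their assignment, the sample must be about $1/\pi^2$ times as large as under full compliance. At a compliance rate of one in ten, the budget grows a hundredfold. It is therefore important to know whether this cost belongs to the experiment or only to the way it is usually analyzed.

In the standard setting (Imbens and Angrist, 1994; Angrist, Imbens and Rubin, 1996), a subject receives an assignment $Z\in\{0,1\}$, takes a treatment $D=D(Z)\in\{0,1\}$, and exhibits an outcome $Y=Y(D)$. Monotonicity requires $D(1)\ge D(0)$. Compliers, for whom $D(1)>D(0)$, make up a share $\pi$ of the population, and their average effect $\tau$ is the LATE. Bansak (2020) showed that, with equal assignment probabilities, the normal approximation to the Wald test yields the conservative sample size
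\begin{equation}\label{eq:bansak}
\frac{4\{\Phi^{-1}(1-\alpha/2)+\Phi^{-1}(1-\beta)\}^2}{\pi^2\kappa^2}\left(1+\tfrac{\kappa}{2}\sqrt{1-\pi^2}\right)^2,
\qquad \kappa=\frac{\tau}{\sqrt{E[Var(Y|Z)]}},
\end{equation}
where $\alpha$ and $\beta$ are the error tolerances.

This formula describes one test. Since Rubin (1998), a literature has sought to recover some of the lost power with tests that make fuller use of $D$. The hope is natural, because uptake data partly reveal which subjects could not have been affected. What has been missing is a statement of how much any valid test can recover, and of how that depends on what is assumed about noncompliance.

This study provides such a statement for the null hypothesis that the treatment affects no one. It allows any finite number of arms and treatments, any outcome distribution, and any restriction on the possible patterns of compliance. The main result (Proposition \ref{p:main}) is that only three things can happen:
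\begin{enumerate}
\item[I.] Ignoring uptake costs nothing. At every population and sample size, the power of every valid experiment is matched exactly by an intent-to-treat (ITT) experiment.
\item[II.] Ignoring uptake at most squares the required sample size, up to a constant. For some populations it does so, turning order $1/\pi$ into order $1/\pi^2$.
\item[III.] Ignoring uptake makes some detectable effects undetectable at every sample size.
\end{enumerate}
The first case occurs if and only if the permitted compliance patterns are closed under a simple operation. Monotonicity with a binary treatment has this property. Its usual extensions to several treatments do not.

Section 2 defines the sample sizes to be compared, and Section 3 reviews earlier work. Section 4 presents the classification and the sample size formula. Section 5 considers researchers who cannot specify the alternative. Section 6 summarizes the results and returns to the LATE. Sections 7 and 8 discuss covariates and variable treatments, and Section 9 concludes. All proofs are in Appendix A.

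\section{Power Analysis for the Best Valid Test}

There are $K\ge2$ arms, labeled $0,\dots,K-1$, and $J$ treatments. Outcomes take values in a standard Borel space with at least two points, two of which are labeled $0$ and $1$. A \emph{type}, or principal stratum, is a map $r$ from arms to treatments. A subject consists of a type and a potential outcome $Y(d)$ for each treatment $d$.

\begin{assumption}[Exclusion and No Interference]\label{a:1}
A subject of type $r$ who is assigned to arm $z$ exhibits $D=r(z)$ and $Y=Y(r(z))$.
\end{assumption}

\begin{assumption}[Selection Model]\label{a:2}
Every subject's type lies in a given nonempty set $\T$.
\end{assumption}

Both assumptions are maintained throughout. The \emph{standard model} has $K=J=2$, and its $\T$ consists of never-takers, compliers, and always-takers. A \emph{population} $P$ is any distribution of subjects, and $P_z$ denotes the law of $(D,Y)$ that it produces in arm $z$. A subject is \emph{null} if $Y(d)$ does not depend on $d$. A population is null if all its subjects are.

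An \emph{experiment} of size $n$ assigns $n$ subjects in turn and then decides whether to reject. Each assignment may depend on the researcher's random numbers and on the earlier records $(Z_i,D_i,Y_i)$. This covers complete randomization, response-adaptive designs, and early stopping. In an \emph{ITT experiment}, neither the assignments nor the decision use the $D_i$. Fix $\alpha,\beta\in(0,1/2)$ and write $\eta=1-\alpha-\beta$.

\begin{definition}
An experiment is valid if it rejects with probability at most $\alpha$ for every fixed list of $n$ null subjects. Its power at $P$ is its rejection probability when subjects are drawn independently from $P$. The required sample size $N(P)$ is the smallest size of a valid experiment with power at least $1-\beta$ at $P$, or $\infty$ if there is none. The quantity $\NI(P)$ is the same minimum over valid ITT experiments.
\end{definition}

This is the validity enjoyed by Fisher's randomization test. One could instead require validity only under independent sampling from null populations. Every result below except Proposition \ref{p:late}(a) would be unchanged. The lower bounds use only null populations, the explicit tests meet the stronger requirement, and the reduction for Class I preserves both.

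The experiment that attains $N(P)$ may be tailored to $P$. Hence $N(P)$ is a benchmark that no method can beat. Section 5 examines how closely it can be approached without knowing $P$.

\section{Power in the Noncompliance Context}

\subsection{Limitations of Existing Results}

Rubin (1998) proposed averaging randomization $p$-values over imputed compliance types, building on the model-based approach of Imbens and Rubin (1997). Lee et al. (2017) and Forastiere, Mealli and Miratrix (2018) develop this proposal and report simulated gains in power. The latter also find that the method of imputation can reduce power or compromise validity. Loh and Richardson (2013) give a finite-population test that uses uptake data. Jo (2002) and Becque and White (2008) study the power of parametric models. Each of these studies compares particular procedures, so none bounds what another procedure could achieve.

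The closest optimality result is that of Moreira (2009). In a Gaussian linear model with one instrument, the Anderson--Rubin test, which at a zero effect is an ITT test, is uniformly most powerful among unbiased tests. That result relies on the Gaussian model and on unbiasedness. In the other direction, placebo designs are known to improve precision by revealing compliers in both arms (Gerber et al., 2010).

A separate literature works with general selection models. It characterizes what they identify (Bai et al., 2024; Goff, 2024) and which restrictions they place on the data (Balke and Pearl, 1997; Kitagawa, 2015; Kwon and Roth, 2024; Kaido and Ponomarev, 2025). Bugni, Canay and Kim (2026) give permutation tests of such restrictions for two arms. The cone representation used below belongs to this tradition. To my knowledge, neither the exact equality of $N$ and $\NI$ in the standard model nor the classification has appeared before.

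\subsection{Why Uptake May or May Not Help}

In the standard model, the joint density of $\{Y=y,D=1\}$ is weakly higher in arm $1$, and that of $\{Y=y,D=0\}$ is weakly higher in arm $0$. Consequently,
$$P(D=1\mid Y=y,Z=1)\ \ge\ P(D=1\mid Y=y,Z=0).$$
These two probabilities could thus have been produced by a mixture of never-takers, compliers, and always-takers whose outcome is $y$ under both treatments. Given the outcomes, nothing in the uptake data contradicts the null hypothesis.

Now suppose that there are three doses, $0$, $1$, and $2$, and that assignment never lowers anyone's dose. Most subjects take dose $0$ and have a coin-flip outcome. A share $\pi$ move from dose $1$ to dose $2$, and thereby from failure to success. The success rates of the arms differ by $\pi$, so an ITT analysis needs of order $1/\pi^2$ subjects. However, a null subject who fails at a positive dose in arm $0$ would also fail at a positive dose in arm $1$. A handful of such records in arm $0$, with none in arm $1$, refutes the null hypothesis, and of order $1/\pi$ subjects supply them.

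\section{Introducing a Classification of Selection Models}

\subsection{Defining the Three Classes}

\begin{definition}
Given types $r,r'$ and a treatment $d$, overwriting $r'$ by $(r,d)$ produces the type that takes $d$ in every arm where $r$ takes $d$, and follows $r'$ in the other arms. The model $\T$ is closed if this type belongs to $\T$ for all $r,r'\in\T$ and all $d$.
\end{definition}

The second ingredient concerns arrays with one row per arm and one column per treatment. Let $u_{r,d}$ be the array with a one at $(z,d)$ for each $z$ such that $r(z)=d$, and zeros elsewhere. Let $a_r=\sum_d u_{r,d}$. Define the cones of nonnegative combinations
$$\Cc=\mathrm{cone}\{u_{r,d}: r\in\T,\ \text{all } d\},\qquad \Nc=\mathrm{cone}\{a_r: r\in\T\}.$$
At each outcome value $y$, the densities of $\{D=d,Y=y\}$ in the $K$ arms form an array $p(y)$. This array lies in $\Cc$ for every population, and in $\Nc$ for null populations (Lemma \ref{l:rep}). Its row sums $m_z(y)$ are the outcome densities seen by an ITT analysis. Let $\Cc^{=}$ be the set of arrays in $\Cc$ whose row sums are all equal, so that $\Nc\subseteq\Cc^{=}$.

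\begin{definition}
A selection model is in Class I if it is closed. It is in Class II if it is not closed and $\Cc^{=}=\Nc$. It is in Class III if $\Cc^{=}\ne\Nc$.
\end{definition}

\subsection{The Main Result}

\begin{proposition}\label{p:main}
Every selection model belongs to exactly one class, and the following hold.
\begin{enumerate}
\item[(I)] In Class I, $\NI(P)=N(P)$ for every population $P$. Moreover, for every valid experiment and every $P$, there is a valid ITT experiment of the same size whose assignments, outcomes, and decision have the same joint law under $P$. If the original assignment rule does not use uptake, that rule is unchanged.
\item[(II)] In Class II, $\NI(P)\le C\,N(P)^2$ for every $P$. For each $\pi\in(0,1)$, there is a population in which only a share $\pi$ of subjects are not null and
$$\eta/\pi\le N(P)\le C/\pi,\qquad \NI(P)\ge\eta^2/\pi^2.$$
The constant $C$ depends only on $\T$, $\alpha$, and $\beta$.
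\item[(III)] In Class III, there is a population with $N(P)<\infty$ and $\NI(P)=\infty$.
\end{enumerate}
The populations in (II) and (III) have binary outcomes. Those in (II) exist in every model that is not closed.
\end{proposition}

Closure is therefore necessary and sufficient for ITT analysis to be optimal at every population. There is also no middle ground. If uptake data ever save a single subject, then at some populations they save an arbitrarily large factor.

The proof of (I) shows that in a closed model the researcher can fabricate uptake data from assignments and outcomes. The fabricated data have the correct law under $P$. When the subjects are null, they look exactly like the data of some other null subjects. Any valid experiment can be run on them with no change in power and no loss of validity.

\subsection{Classifying Common Models}

A constant type takes the same treatment in every arm. With a binary treatment, the constant types are the never-takers and always-takers.

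\begin{proposition}\label{p:class}
\hfill
\begin{enumerate}
\item[(a)] For a binary treatment, $\T$ is in Class I if and only if the sets $\{z:r(z)=1\}$, $r\in\T$, are closed under unions and intersections. If $\T$ contains both constant types, this holds if and only if $\T$ is the set of all types that are nondecreasing in some preorder of the arms.
\item[(b)] Suppose that $J\ge3$ and $\T$ contains all $J$ constant types. Then $\T$ is in Class I if and only if it is the set of all types that are constant on the blocks of some partition of the arms.
\item[(c)] Suppose that arms and treatments are ordered and $\T$ is the set of all nondecreasing types. For every $K\ge2$, this model is in Class I if $J=2$, in Class II if $J=3$, and in Class III if $J\ge4$.
\end{enumerate}
\end{proposition}

Part (a) characterizes monotonicity as the assumption under which ITT analysis is optimal. It covers the standard model, any number of ordered arms, and the partial monotonicity of Mogstad, Torgovitsky and Walters (2021) with known directions. In part (b), arms in the same block are simply copies of one another. With three or more treatments and all constant types present, any other restriction on behavior makes uptake data valuable.

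\subsection{Solving for the Sample Size}

A sharp constant is available when each subject carries little information. Suppose that subjects are assigned independently with fixed probabilities $\omega_z>0$, and let $N_\omega(P)$ be the required sample size under this design. Call $(z,d)$ \emph{reachable} if $r(z)=d$ for some $r\in\T$. Suppose that $p(y)$ is positive on all reachable pairs, for almost every $y$ under the dominating measure $\mu$. Let $q(y)$ minimize
\begin{equation}\label{eq:proj}
\sum_{(z,d)\ \mathrm{reachable}}\omega_z\,\frac{\{q(z,d)-p(y)(z,d)\}^2}{p(y)(z,d)}\qquad\text{over } q\in\Nc.
\end{equation}
This is a finite quadratic program. Define the score $s(z,d,y)=1-q(y)(z,d)/p(y)(z,d)$, with $s=0$ on the exceptional set of $y$. Let $R^2=E_P[s(Z,D,Y)^2]$, which is the integral of the minimum in (\ref{eq:proj}), and let $M=\Phi^{-1}(1-\alpha)+\Phi^{-1}(1-\beta)$.

\begin{proposition}\label{p:formula}
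Along any sequence of such populations with $R^2>0$ and $\sup|s|\to0$,
$$N_\omega(P)=(1+o(1))\,\frac{M^2}{R^2}.$$
The same statement holds for ITT experiments, with score $1-t(y)/m_z(y)$, where $t(y)$ minimizes $\sum_z\omega_z\{t-m_z(y)\}^2/m_z(y)$. In Class I the two scores coincide.
\end{proposition}

The condition on $s$ follows from $R^2\to0$ if there are finitely many outcome values and the probabilities of all reachable cells stay bounded away from zero. The bound is attained by a test that sums the scores and is exactly valid far enough along the sequence.

For the standard model with equal assignment probabilities, let $f_1$ and $f_0$ be the outcome densities of treated and untreated compliers, and let $f$ be the pooled outcome density. Then $m_1-m_0=\pi(f_1-f_0)$, and minimizing over $t$ gives
$$R^2=\frac{\pi^2}{4}\int\frac{(f_1-f_0)^2}{f}\,d\mu\ \ge\ \frac{\pi^2\tau^2}{4\,Var(Y)}=\frac{\pi^2\kappa^2/4}{1+\pi^2\kappa^2/4}.$$
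The inequality is Cauchy--Schwarz. Apart from the compliance rate, the features of the principal strata thus affect the best attainable power through a single integral.

\section{Relaxing Knowledge of the Alternative}

The gains in Classes II and III would be of little use if they required knowing $P$. For outcomes with finitely many values they do not.

\begin{proposition}\label{p:unknown}
Suppose that the outcome takes $k$ values. Below, $C$ and $c>0$ depend only on $K$, $J$, $\alpha$, and $\beta$.
\begin{enumerate}
\item[(a)] In any model, for each $n$, a single valid experiment has power at least $1-\beta$ at every $P$ with $n\ge CkN(P)$. Likewise, a single valid ITT experiment has this power at every $P$ with $n\ge Ck\NI(P)$.
\item[(b)] In the standard model, for every even $k$, there is a family of populations over which one valid experiment of size at most $Ck^2$ has power at least $1-\beta$, whereas any valid ITT experiment with this property has size at least $ck^{5/2}$.
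\end{enumerate}
\end{proposition}

By (a), the classification extends to any family of alternatives. If one valid experiment of size $n$ detects every member of the family, then so does one ITT experiment of size of order $kn$ in Class I, or $kn^2$ in Class II.

Part (b) shows that some dependence on $k$ is necessary. It also identifies the role left for uptake data in Class I. They cannot raise the best attainable power at any population, but they can help a researcher learn which comparison of outcomes to make. This reconciles Proposition \ref{p:main} with the reported gains over a prespecified ITT statistic. The largest possible saving from this source lies between the orders $\sqrt{k}$ and $k$. Its exact order is not determined here.

\section{Overview and the Results in Context}

Table \ref{t:models} lists the classes of several common models. Researchers should first locate their design in the table, or check the definitions directly. In Class I, a power analysis based on the best ITT test is also a power analysis for the best test overall. In the other classes it can overstate the required sample size, and Proposition \ref{p:formula} gives the correct value under its conditions.

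\begin{table}[ht]
\small\centering
\caption{Summary of Results: Classes of Common Selection Models}\label{t:models}
\begin{tabular}{lc}
\toprule
Selection model & Class\\
\midrule
Binary treatment, monotone in a total or partial order of the arms & I\\
No access to treatment in arm $0$, unrestricted uptake in other arms & I\\
No restriction on types & I\\
\midrule
Three ordered doses, monotone in assignment & II\\
Offer of a program with two or more alternatives, $r(1)\in\{r(0),\text{program}\}$ & II\\
Placebo design, with types (none, none) and (placebo, active) & II\\
\midrule
Four or more ordered doses, monotone in assignment & III\\
Two arms, adherence in two periods, each monotone in assignment & III\\
\bottomrule
\end{tabular}
\end{table}

For the standard model, the classification yields two guarantees that hold at every sample size.

\begin{proposition}\label{p:late}
Consider the standard model.
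\begin{enumerate}
\item[(a)] Suppose that the outcome is binary and the design is completely randomized with fixed arm sizes. Then Fisher's one-sided exact test of $Y$ against $Z$, randomized at the boundary, is uniformly most powerful against $\tau>0$ among all valid tests based on $(Z_i,D_i,Y_i)_{i\le n}$.
\item[(b)] For every $\pi\in(0,1]$ and $\kappa\in(0,2.5]$, there is a population with real outcomes, compliance rate $\pi$, and effect size $\kappa$ at which every valid experiment of size $n$ has power at most
$$\Phi\left(\tfrac12\pi\kappa\sqrt n-\Phi^{-1}(1-\alpha)\right).$$
In particular, $N(P)\ge 4M^2/(\pi^2\kappa^2)$.
\end{enumerate}
\end{proposition}

The bound in (b) is formula (\ref{eq:bansak}) with a one-sided critical value and without the last factor. No choice of test, and no adaptive design, removes the factor $1/\pi^2$ from a guarantee that is based only on $\pi$ and $\kappa$.

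A test that is valid whenever the average effect is zero is in particular valid at null populations. All lower bounds on $N$ therefore apply to such tests. The equality $N=\NI$ is claimed only for the null hypothesis of no effect, and not for the larger hypothesis of a zero average effect.

\section{Power with Covariates}

Proposition \ref{p:main}(I) continues to hold when subjects have pretreatment covariates $X$ that both kinds of experiment may use, including for stratification or rerandomization. The proof is the same, with the pair $(X,Y)$ in place of $Y$. The matching ITT experiment may then weight subjects by their probability of compliance under $P$. As in Section 5, uptake data can help to learn such weights, but they add nothing once the weights are right.

The results also apply to the hypothesis that $Y(d)-\tau_0(d)$ does not depend on $d$, for a specified function $\tau_0$. One only needs to replace $Y$ by $Y-\tau_0(D)$. In Class I, the best attainable power is then reached by tests that use only the assignments and these adjusted outcomes, as in Imbens and Rosenbaum (2005).

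\section{Power with Variable Treatments}

The Wald estimator extends to ordered doses (Angrist and Imbens, 1995), and so does formula (\ref{eq:bansak}) after suitable changes. Proposition \ref{p:class}(c) shows that the optimality of ITT analysis does not extend. Section 3.2 gave an example with three doses. With four doses, let half of the population move from dose $0$ to dose $1$, and from failure to success. Let the other half move from dose $2$ to dose $3$, and from success to failure. The outcome has the same law in both arms. Yet successful subjects take dose $2$ in arm $0$ and dose $1$ in arm $1$, which no null population can reproduce.

Gains also arise in less extreme populations. Consider an offer of a preschool program, whose alternatives are home care and another preschool. The offer can only move children into the program, as in Kline and Walters (2016). Suppose that a share $\pi$ move from home care to the program, which raises their probability of success from $(1-\tau)/2$ to $(1+\tau)/2$, where $0<\tau<1$. The other children ignore the offer and succeed with probability $1/2$. Among them, a fraction $a\in(0,1)$ are at home or in the program, with fixed positive shares in each, and the rest attend the other preschool. With equal assignment probabilities, as $\pi\to0$, the required sample sizes are asymptotically
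\begin{equation}\label{eq:example}
\frac{M^2}{\pi^2\tau^2}\quad\text{without uptake data},\qquad \frac{2a}{1+a}\cdot\frac{M^2}{\pi^2\tau^2}\quad\text{with uptake data}.
\end{equation}
At $a=1/4$, the saving is 60 percent. The saving disappears if the two alternatives are merged into one untreated category, because the model then becomes the standard one. Recording what untreated subjects did instead can therefore substitute for a large part of the sample.

\section{Conclusion}

This study characterized the value of uptake data for detecting a treatment effect in every finite selection model. Under monotonicity with a binary treatment, ITT analysis attains the best possible power at every population, and the inverse-square cost of noncompliance cannot be avoided in the worst case. Once a model fails to be closed, uptake data can reduce the required sample size to its square root, and in Class III they can reveal effects that no ITT analysis would find. Which case applies can be decided before any data are collected, from the list of permitted types alone.

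\section*{Appendix A: Proofs}

Write $\TV$ for total variation distance and $h^2(F,G)=\int(\sqrt{dF}-\sqrt{dG})^2$. Four lemmas come first.

\begin{lemma}\label{l:rep}
For each population $P$, there are a probability measure $\mu$ and measurable weights $w_{r,d}(y)\ge0$ such that $p(y)=\sum_{r,d}w_{r,d}(y)u_{r,d}$ satisfies
$$P_z(D=d,\,Y\in A)=\int_A p(y)(z,d)\,d\mu(y).$$
If $P$ is null, one may take $p(y)\in\Nc$. Conversely, every measurable $q(y)\in\Nc$ whose common row sum integrates to one arises in this way from a null population.
\end{lemma}

\noindent\emph{Proof.} Let $w_{r,d}$ be the density of the measure $A\mapsto P(\text{type } r,\ Y(d)\in A)$ with respect to a common dominating $\mu$. The identity follows from Assumption \ref{a:1}. If $P$ is null, $w_{r,d}$ does not depend on $d$. For the converse, write $q(y)=\sum_r\lambda_r(y)a_r$ with $\lambda_r(y)\ge0$. The solution of least norm is a measurable choice. Give mass $\lambda_r(y)\,d\mu(y)$ to null subjects of type $r$ with outcome $y$. $\square$

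\medskip
The next proof uses the classical representation of Luce's choice rule by a random ranking (Block and Marschak, 1960). Composing overwrites in a random order is also the mechanism behind the stationary laws in Brown and Diaconis (1998).

\begin{lemma}\label{l:race}
Let $\T$ be closed, and let $p=\sum w_{r,d}u_{r,d}\in\Cc$ have row sums $m_z$. There is a random type $\rho\in\T$, whose law is a measurable function of the weights, such that
$$\Pr\{\rho(z)=d\}=p(z,d)/m_z\qquad\text{whenever } m_z>0.$$
Consequently $\Cc^{=}=\Nc$.
\end{lemma}

\noindent\emph{Proof.} Give each pair $(r,d)$ of positive weight an independent exponential time with rate $w_{r,d}$. Start from a fixed type in $\T$ and overwrite it successively by these pairs, from the largest time to the smallest. By closure, the resulting type $\rho$ lies in $\T$.

Fix $z$ with $m_z>0$. The pairs that act on arm $z$ are those with $r(z)=d$, and their rates sum to $m_z$. The value $\rho(z)$ is set by the one with the smallest time. That pair has treatment $d$ with probability $\sum_{r:\,r(z)=d}w_{r,d}/m_z=p(z,d)/m_z$.

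If all row sums equal $m>0$, then $p=m\,E[a_\rho]\in\Nc$. If they all vanish, then $p=0$. $\square$

\begin{lemma}\label{l:lower}
If a valid experiment of size $n$ has power at least $1-\beta$ at $P$, then for every null population $Q$,
$$\eta\le n\max_z\TV(P_z,Q_z),\qquad \eta^2\le n\max_z h^2(P_z,Q_z).$$
For ITT experiments, the same holds with the laws of $Y$ alone.
\end{lemma}

\noindent\emph{Proof.} Consider the transcript formed by the researcher's random numbers and the $n$ records. Its laws under $P$ and $Q$ are at total variation distance at least $\eta$. Coupling the records one at a time bounds this distance by $n\max_z\TV(P_z,Q_z)$. Integrating the records out from last to first shows that the Hellinger affinity $A$ of the two laws is at least $\{1-\max_z h^2(P_z,Q_z)/2\}^n$. The squared distance is at most $1-A^2\le2(1-A)\le n\max_zh^2(P_z,Q_z)$. For ITT experiments, omit $D$ from the transcript. $\square$

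\begin{lemma}\label{l:score}
Assign subjects independently from a fixed distribution. Suppose that a function $g(Z,D,Y)\in[-1,1]$ has mean at most $0$ for every null subject, and mean at least $\theta>0$ under $P$. Then rejecting when $\sum_i g_i\ge\sqrt{n/\alpha}$ is valid. It has power at least $1-\beta$ at $P$ if $n\ge(\alpha^{-1/2}+\beta^{-1/2})^2/\theta^2$.
\end{lemma}

\noindent\emph{Proof.} In both cases the summands are independent and the sum has variance at most $n$. Apply Chebyshev's inequality. $\square$

\bigskip
\noindent\emph{Proof of Proposition \ref{p:main}.}

The classes are exhaustive by definition, and they are disjoint by Lemma \ref{l:race}.

\medskip
\noindent\emph{Step 1: Class I.} Fix $P$ and a valid experiment. Let $\lambda_y$ be the law given by Lemma \ref{l:race} for the weights $w_{r,d}(y)$ of Lemma \ref{l:rep}. Define an ITT experiment that runs the original one with a single change. After observing $Y_i$, it draws $\rho_i$ from $\lambda_{Y_i}$ using fresh random numbers, and it records $\rho_i(Z_i)$ in place of $D_i$.

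Under $P$, given the past and $Z_i=z$, the outcome has density $m_z(y)$. Given also $Y_i=y$, the recorded treatment equals $d$ with probability $p(y)(z,d)/m_z(y)$. The recorded pair therefore has law $P_z$. By induction, the two experiments have the same law of records and decision.

Now fix a list of null subjects with outcomes $y_1,\dots,y_n$. These outcomes do not depend on the assignments. Hence $\rho_1,\dots,\rho_n$ may be drawn in advance, independently of the original experiment's random numbers. Given these types, the new experiment is the original one applied to the null subjects $(\rho_i,y_i)$, whose types lie in $\T$. It rejects with conditional probability at most $\alpha$, so it is valid. This proves (I).

\medskip
\noindent\emph{Step 2: Populations for a model that is not closed.} Choose $r,r'\in\T$ and $d$ such that overwriting $r'$ by $(r,d)$ leaves $\T$. Put $S=\{z:r(z)=d\}$. Consider the types in $\T$ that equal $r'$ outside $S$ and take either $r'(z)$ or $d$ at each $z\in S$. The type $r'$ is one of them. Among them, let $b$ take $d$ in the largest number of arms. The set $U=\{z\in S:b(z)\ne d\}$ is nonempty, since otherwise $b$ would be the excluded type.

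Define $P$ as follows. A share $\pi$ of subjects have type $r$, with $Y(d)=1$ and all other potential outcomes $0$. The rest are null subjects of type $b$, half with outcome $1$ and half with outcome $0$. Let $Q$ be the null population consisting only of this second group.

We have $\TV(P_z,Q_z)\le\pi$, so Lemma \ref{l:lower} gives $N(P)\ge\eta/\pi$. In every arm, the probability of $Y=1$ is $(1\pm\pi)/2$ under $P$ and $1/2$ under $Q$. The squared Hellinger distance between these outcome laws is at most their chi-square divergence, which is $\pi^2$. Hence $\NI(P)\ge\eta^2/\pi^2$.

For the upper bound, assign arms independently and uniformly. Call a record a \emph{hit} if $Y=1$, $Z\in U$, and $D=d$. Call it a \emph{veto} if $Y=1$, $D\ne b(Z)$, and it is not the case that both $Z\in S$ and $D=d$. No record is both. Reject if there are no vetoes and at least $\ell=\lceil K\log(1/\alpha)\rceil$ hits.

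Take a null subject who produces a hit in some arm, so that its outcome is $1$. Suppose that it produced a veto in no arm. Its type would then be one of those considered above. It would take $d$ wherever $b$ does, and also in an arm of $U$. This contradicts the choice of $b$. So at least one of the $K$ arms produces a veto, and every null subject satisfies
$$\Pr(\text{hit})\le\frac{K-1}{K}\Pr(\text{hit or veto}).$$
Score each record $K/(K-1)$ for a hit, $0$ for a veto, and $1$ otherwise. For a fixed null list, these scores are independent with means at most one. Markov's inequality for their product bounds the rejection probability by $(1-1/K)^\ell\le\alpha$.

Under $P$ there are no vetoes, and each subject is a hit with probability at least $\pi/K$. If $n\pi/K\ge\max(2\ell,4/\beta)$, Chebyshev's inequality gives power at least $1-\beta$. Thus $N(P)\le C/\pi$.

\medskip
\noindent\emph{Step 3: The quadratic bound in Class II.} For any $P$, let $\Delta$ be the largest total variation distance between the outcome laws of two arms.

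Hoffman's (1952) error bound implies that, for a polyhedral cone $\Cc$ and a linear map $L$, the distance from $p\in\Cc$ to $\Cc\cap\ker L$ is at most a constant times $\|Lp\|$. Let $L$ list the differences of the row sums, so that $\Cc\cap\ker L=\Cc^{=}=\Nc$. The Euclidean projection $q(y)$ of $p(y)$ on $\Nc$ is measurable and satisfies
$$\|p(y)-q(y)\|_1\le H\sum_{z<z'}|m_z(y)-m_{z'}(y)|,$$
where $H>0$ depends only on $\T$. Hence $\int\|p-q\|_1\,d\mu\le\epsilon:=HK^2\Delta$.

The common row sum of $q$ integrates to a number $T$ with $|T-1|\le\epsilon$. If $\epsilon<1$, then $q/T$ defines a null population $Q$ by Lemma \ref{l:rep}, and $\TV(P_z,Q_z)\le\epsilon$ for all $z$. If $\epsilon\ge1$, any null population satisfies this inequality. Lemma \ref{l:lower} gives $N(P)\ge\eta/(HK^2\Delta)$, and $N(P)=\infty$ if $\Delta=0$.

If $\Delta>0$, choose arms $z,z'$ and a set $A$ with $P_z(Y\in A)-P_{z'}(Y\in A)=\Delta$. Assign each subject to $z$ or $z'$ by a fair coin. The function $(1\{Z=z\}-1\{Z=z'\})\,1\{Y\in A\}$ has mean zero for null subjects and mean $\Delta/2$ under $P$. By Lemma \ref{l:score}, $\NI(P)$ is at most a constant times $\Delta^{-2}$, and hence at most $CN(P)^2$.

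\medskip
\noindent\emph{Step 4: Class III.} Take $p=\sum w_{r,d}u_{r,d}\in\Cc^{=}\setminus\Nc$, scaled so that the weights sum to one. Let $P$ give probability $w_{r,d}$ to a subject of type $r$ with $Y(d)=1$ and all other potential outcomes $0$. Then $P_z(D=d,Y=1)=p(z,d)$. The row sums of $p$ are equal, so $Y$ has the same law in all arms. Some null population has this outcome law, and Lemma \ref{l:lower} gives $\NI(P)=\infty$.

By Farkas's lemma, there is an array $g$ with entries in $[-1,1]$ such that $\langle g,a_r\rangle\le0$ for all $r\in\T$ and $\langle g,p\rangle>0$. Under uniform assignment, Lemma \ref{l:score} applies to $g(Z,D)\,1\{Y=1\}$. Therefore $N(P)<\infty$. $\square$

\bigskip
\noindent\emph{Proof of Proposition \ref{p:class}.}

(a) Identify each type with the set of arms in which it is treated. Overwriting $r'$ by $(r,1)$ gives the union of the two sets, and overwriting by $(r,0)$ gives their intersection. This proves the first claim.

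The second claim is Birkhoff's (1937) representation. Suppose that $\T$ is closed and contains the constants. Write $z\preceq z'$ if $r(z)\le r(z')$ for all $r\in\T$. The set $\{z':z\preceq z'\}$ is the intersection of the members of $\T$ that contain $z$, so it belongs to $\T$. Every upper set is a union of such sets, and every member of $\T$ is an upper set. Conversely, the upper sets of a preorder are closed under unions and intersections.

(b) Let $\T$ be closed, and let $\mathcal S_d$ be the family of sets $\{z:r(z)=d\}$ with $r\in\T$. If $S\in\mathcal S_d$ and $e\ne d$, overwriting the constant type $e$ shows that $S^c\in\mathcal S_e$. Given any treatment $e'$, choose $e\notin\{d,e'\}$ and apply this twice to obtain $S\in\mathcal S_{e'}$. Thus all the $\mathcal S_d$ equal one family, which is closed under complements. Overwriting shows that it is also closed under unions.

The family is therefore an algebra. Its atoms partition the arms, and every type in $\T$ is constant on each atom. Any map that is constant on the atoms is obtained by overwriting one atom at a time, so it lies in $\T$. The converse is immediate.

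(c) The case $J=2$ follows from (a). For $J\ge3$, some type distinguishes arms $0$ and $1$, but no type has $r(0)>r(1)$. By (b), the model is not closed.

Let $J=3$, and let $p\in\Cc$ have unit row sums. Each type takes the lowest dose on an initial segment of the arms and the highest dose on a final segment. So the first column of $p$ is nonincreasing and the last is nondecreasing. With three doses, this means that the rows are stochastically increasing. Applying their quantile functions to one uniform variable gives a random nondecreasing type $\rho$ with $E[a_\rho]=p$. Hence $\Cc^{=}=\Nc$.

Let $J\ge4$, with lowest doses $0,1,2,3$. Take $r=(2,3,\dots,3)$ and $r'=(0,1,\dots,1)$. Then $u_{r,2}+u_{r',1}$ has unit row sums and is the array of the map $(2,1,\dots,1)$. The array of a map lies in $\Nc$ only if that map lies in $\T$, because every type in its representation must agree with it in each arm. Hence $\Cc^{=}\ne\Nc$. $\square$

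\bigskip
\noindent\emph{Verification of the remaining rows of Table \ref{t:models}.}

Overwriting preserves any restriction that only specifies which treatments are available in each arm. This gives the other two Class I rows.

The offer model is not closed, by Proposition \ref{p:class}(b). Each $p\in\Cc$ has $p(1,d)\le p(0,d)$ for every alternative $d$. If its row sums are equal, it is represented in $\Nc$ by weight $p(1,d)$ on type $(d,d)$, weight $p(0,d)-p(1,d)$ on type $(d,\text{program})$, and weight $p(0,\text{program})$ on those who always attend the program.

In the placebo design, overwriting produces the excluded type (placebo, none). Equal row sums force equal weights on placebo in arm $0$ and active treatment in arm $1$, so $\Cc^{=}=\Nc$.

With two periods, the types $r=(01,11)$ and $r'=(00,10)$ give $u_{r,01}+u_{r',10}$. This is the array of the excluded type $(01,10)$, so the model is in Class III. $\square$

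\bigskip
\noindent\emph{Proof of Proposition \ref{p:formula}.}

The argument is a local asymptotic normality calculation (Le Cam, 1986), with an added step to obtain validity for every null list. The minimizer $q(y)$ is the projection of $p(y)$ on a convex cone. The residual thus has nonpositive inner product with each $a_r$ and is orthogonal to $q(y)$. These two facts give
\begin{equation}\label{eq:kkt}
\sum_z\omega_z\,s(z,r(z),y)\le0\quad\text{for all } r\in\T\text{ and all } y,\qquad E_P[s]=E_P[s^2]=R^2.
\end{equation}
Write $\epsilon=\sup|s|$ and $c^*=\Phi^{-1}(1-\alpha)$. Choose $n$ so that $nR^2\to\sigma^2\in(0,\infty)$. Under $P$, Lindeberg's theorem gives $\sum s_i\Rightarrow N(\sigma^2,\sigma^2)$. Also $\sum s_i^2\to\sigma^2$ in probability, since its variance is at most $\epsilon^2nR^2$.

\emph{Upper bound on power.} The common row sum of $q$ integrates to $E_P[1-s]=1-R^2$. So $q/(1-R^2)$ defines a null population $Q$. Under $P$, the log likelihood ratio of $P$ to $Q$ satisfies
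$$\Lambda=-\sum_i\log(1-s_i)+n\log(1-R^2)\ \Rightarrow\ N(\sigma^2/2,\sigma^2).$$
For any real $x$, a valid test has power at most $e^x\alpha+E_P[(1-e^{x-\Lambda})_+]$. With $x=\sigma c^*-\sigma^2/2$, this bound converges to $\Phi(\sigma-c^*)$.

\emph{Attainment.} Fix $\xi>0$. Reject when
$$\sum_i s_i\ge(1+2\xi)\sigma c^*\qquad\text{and}\qquad\sum_i s_i^2\le(1+\xi)\sigma^2.$$
The power converges to $\Phi(\sigma-(1+2\xi)c^*)$. For a fixed null list, the $s_i$ are independent and have nonpositive means by (\ref{eq:kkt}). Put $V=\sum_iE[s_i^2]$.

If $V>(1+2\xi)\sigma^2$, Chebyshev's inequality bounds the probability of the second rejection condition by $\epsilon^2V/\{V-(1+\xi)\sigma^2\}^2$. This tends to zero uniformly over such $V$.

Otherwise $v=Var(\sum_i s_i)\le(1+2\xi)\sigma^2$. If $v\le\alpha(\sigma c^*)^2$, Chebyshev's inequality bounds the probability of the first condition by $\alpha$. If not, the Berry--Esseen theorem bounds it by $1-\Phi(\sqrt{1+2\xi}\,c^*)+O(\epsilon)$, uniformly over lists. This is eventually below $\alpha$, so the test is eventually valid.

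Since $\xi$ is arbitrary, power $1-\beta$ is eventually attainable if $\sigma>M$ and unattainable if $\sigma<M$. The best attainable power is nondecreasing in $n$, so $N_\omega R^2\to M^2$. The same proof applies to the records $(Z,Y)$, whose null cone consists of the nonnegative constant vectors.

Finally, if $q$ has common row sum $t$, Cauchy--Schwarz gives $\sum_d(q-p)^2/p\ge(t-m_z)^2/m_z$ in each row. Equality holds for $q(z,d)=t\,p(z,d)/m_z$. In Class I this array lies in $\Nc$ by Lemma \ref{l:race}, so the two scores coincide. $\square$

\bigskip
\noindent\emph{Derivation of (\ref{eq:example}).}

The cone $\Nc$ consists of the nonnegative arrays with equal row sums and $q(1,d)\le q(0,d)$ for both alternatives $d$. Nonnegativity does not bind for small $\pi$. Let $v_d$ be the share of option $d$ among children who ignore the offer. At each $y$, we have $p(z,d)\to v_d/2$ as $\pi\to0$.

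Let $x_d$ be the change in the difference between arm $1$ and arm $0$, in column $d$, when $p$ is replaced by $q$. The least cost of these changes in (\ref{eq:proj}) is $(1+o(1))\sum_dx_d^2/(2v_d)$. The inequalities require $x_d\le0$ for the other preschool. For home care they require $x_d\le\pi(1-\tau)/2$ at $y=1$ and $x_d\le\pi(1+\tau)/2$ at $y=0$.

At $y=1$, equal row sums require $\sum_dx_d=-\pi\tau$. The choice $x_d=-\pi\tau v_d$ is feasible and optimal, with cost $\pi^2\tau^2/2$. At $y=0$, they require $\sum_dx_d=\pi\tau$. The optimum has $x_d=0$ for the other preschool and $x_d=\pi\tau v_d/a$ for the remaining two options, with cost $\pi^2\tau^2/(2a)$. Thus $R^2\sim\pi^2\tau^2(1+a)/(2a)$. Without uptake data, each outcome value contributes $\pi^2\tau^2/2$. Now apply Proposition \ref{p:formula}. $\square$

\bigskip
\noindent\emph{Proof of Proposition \ref{p:unknown}.}

(a) Assign arms independently and uniformly. Regard laws of $(Z,D,Y)$ as vectors with $L=KJk$ entries. Let $h_0(F)$ be the infimum of the Hellinger distances from $F$ to the laws produced by null populations, and write $h_0(P)$ for its value at the law produced by $P$. Lemma \ref{l:lower} gives $N(P)\ge\eta^2/\{Kh_0(P)^2\}$.

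If independent records have average law $F$ and empirical law $\hat F$, then
$$E[h^2(\hat F,F)]\le\sum_{j:F_j>0}Var(\hat F_j)/F_j\le L/n.$$
For a null list, $F$ is produced by the null population that is uniform on the list. By Markov's inequality, rejecting when $h_0(\hat F)>\sqrt{L/(n\alpha)}$ is valid. By the triangle inequality, this test has power at least $1-\beta$ whenever $h_0(P)>\sqrt{L/n}\,(\alpha^{-1/2}+\beta^{-1/2})$. That holds when $n\ge CkN(P)$. For the ITT statement, repeat the argument with the records $(Z,Y)$.

(b) The family uses the paired perturbations of Paninski (2008). Write outcomes as $(j,x)$ with $j\le k/2$ and $x=\pm1$, and put $\pi=1/k$. Index the populations by sign vectors $\sigma\in\{\pm1\}^{k/2}$. Never-takers have share $1-\pi$ and uniform outcomes. Compliers have uniform $j$, with $Y(1)=(j,\sigma_j)$ and $Y(0)=(j,-\sigma_j)$.

First assign $\lceil k\log(4/\beta)/(2\pi)\rceil$ subjects to arm $1$. Each subject with $D=1$ reveals one $\sigma_j$. The expected fraction of signs left unrevealed is at most $\beta/4$. So at least half are revealed with probability at least $1-\beta/2$. Let $\hat\sigma_j$ be the sign first recorded at $j$ among subjects with $D=1$, or zero if there is none.

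Then assign new subjects by a fair coin and use the function $(2Z-1)x\hat\sigma_j$. Given the first stage, its mean is zero for every null subject. Under the population, it is at least $\pi/2$ when half of the signs are revealed. Lemma \ref{l:score}, with $\beta/2$ in place of $\beta$, gives a total size of order $k/\pi+1/\pi^2=2k^2$.

For an ITT experiment, compare with a null population that has uniform outcomes. One record has likelihood ratio $1+(2Z-1)\pi x\sigma_j$. For two sign vectors, the product of these ratios has conditional null mean $1+2\pi^2\langle\sigma,\sigma'\rangle/k$, whichever arm is chosen. Averaging over uniform $\sigma$, the likelihood ratio of the transcript therefore has second moment
$$E\left[\left(1+2\pi^2\langle\sigma,\sigma'\rangle/k\right)^n\right]\le\exp(n^2\pi^4/k).$$
Validity and power at least $1-\beta$ over the family force this moment to be at least $1+4\eta^2$. Hence $n\ge c\sqrt k/\pi^2=ck^{5/2}$. $\square$

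\bigskip
\noindent\emph{Proof of Proposition \ref{p:late}.}

In both parts, Propositions \ref{p:main}(I) and \ref{p:class}(a) allow us to restrict attention to ITT experiments.

(a) The design is unchanged by this reduction. We follow the conditioning argument of Lehmann and Stein (1949). Validity says that, for each outcome vector, the test has level $\alpha$ under the uniform law on assignments. If $\tau>0$, the success probability is higher in arm $1$. The conditional probability of an assignment vector given the outcomes is then a nondecreasing function of $\sum_iZ_iY_i$. By the Neyman--Pearson lemma, Fisher's test maximizes the conditional power for each outcome vector.

(b) Put $\delta=\pi\kappa$, and let $m_z$ be the normal density with mean $(z-1/2)\delta$ and variance one. Then
$$\int\min(m_0,m_1)=2\Phi(-\delta/2)\ge1-0.4\,\delta\ge1-\pi.$$
Let $g$ be the density proportional to $\min(m_0,m_1)$. Each $f_z=\{m_z-(1-\pi)g\}/\pi$ is then a density. Take a share $1-\pi$ of never-takers with outcome density $g$, and a share $\pi$ of compliers with $Y(z)$ distributed as $f_z$. Arm $z$ has outcome density $m_z$. Hence $Var(Y|Z)=1$ and $\tau=\delta/\pi=\kappa$.

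Compare this population with a null population that has standard normal outcomes. The log likelihood ratio of an ITT transcript is
$$\frac{\delta}{2}\sum_i(2Z_i-1)Y_i-\frac{n\delta^2}{8}.$$
Whatever the assignment rule, the variables $(2Z_i-1)Y_i$ are independent and normal with variance one. Their mean is $0$ under the null population and $\delta/2$ under the alternative. The Neyman--Pearson lemma gives the stated bound. $\square$

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Angrist, J. D. and Imbens, G. W. (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. \emph{Journal of the American Statistical Association}, 90.

Angrist, J. D., Imbens, G. W. and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{Journal of the American Statistical Association}, 91.

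Bai, Y., Huang, S., Moon, S., Shaikh, A. M. and Vytlacil, E. J. (2024). On the identifying power of generalized monotonicity for average treatment effects. arXiv:2405.14104.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{Journal of the American Statistical Association}, 92.

Bansak, K. (2020). A generalized approach to power analysis for local average treatment effects. \emph{Statistical Science}, 35. arXiv:1610.08580.

Becque, T. and White, I. R. (2008). Regaining power lost by non-compliance via full probability modelling. \emph{Statistics in Medicine}, 27.

Birkhoff, G. (1937). Rings of sets. \emph{Duke Mathematical Journal}, 3.

Block, H. D. and Marschak, J. (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press.

Brown, K. S. and Diaconis, P. (1998). Random walks and hyperplane arrangements. \emph{Annals of Probability}, 26.

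Bugni, F. A., Canay, I. A. and Kim, D. (2026). Permutation tests for compatibility. arXiv:2612.27481.

Forastiere, L., Mealli, F. and Miratrix, L. (2018). Posterior predictive $p$-values with Fisher randomization tests in noncompliance settings. \emph{Bayesian Analysis}, 13.

Gerber, A. S., Green, D. P., Kaplan, E. H. and Kern, H. L. (2010). Baseline, placebo, and treatment: Efficient estimation for three-group experiments. \emph{Political Analysis}, 18.

Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}, 62.

Imbens, G. W. and Rosenbaum, P. R. (2005). Robust, accurate confidence intervals with a weak instrument. \emph{Journal of the Royal Statistical Society, Series A}, 168.

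Imbens, G. W. and Rubin, D. B. (1997). Bayesian inference for causal effects in randomized experiments with noncompliance. \emph{Annals of Statistics}, 25.

Jo, B. (2002). Statistical power in randomized intervention studies with noncompliance. \emph{Psychological Methods}, 7.

Kaido, H. and Ponomarev, K. (2025). Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851.

Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica}, 83.

Kline, P. and Walters, C. R. (2016). Evaluating public programs with close substitutes: The case of Head Start. \emph{Quarterly Journal of Economics}, 131.

Kwon, S. and Roth, J. (2024). Testing mechanisms. arXiv:2404.11739.

Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.

Lee, J. J., Forastiere, L., Miratrix, L. and Pillai, N. S. (2017). More powerful multiple testing in randomized experiments with non-compliance. \emph{Statistica Sinica}, 27.

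Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. \emph{Annals of Mathematical Statistics}, 20.

Loh, W. W. and Richardson, T. S. (2013). A finite population test of the sharp null hypothesis for compliers. Workshop paper, Conference on Uncertainty in Artificial Intelligence.

Mogstad, M., Torgovitsky, A. and Walters, C. R. (2021). The causal interpretation of two-stage least squares with multiple instrumental variables. \emph{American Economic Review}, 111.

Moreira, M. J. (2009). Tests with correct size when instruments can be arbitrarily weak. \emph{Journal of Econometrics}, 152.

Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 54.

Rubin, D. B. (1998). More powerful randomization-based $p$-values in double-blind trials with non-compliance. \emph{Statistics in Medicine}, 17.

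\end{document}
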